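# Transport in a quasiperiodic t–J_z chain: superdiffusion and subdiffusion at asymptotic times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove bounds on the transport of interacting fermions in the Aubry–André potential that hold for arbitrarily long times and every interaction strength. The model is the t–J_z chain, which contains the usual spinless chain as an invariant sector. At infinite temperature we bound the mean-square displacement by a power of time with an explicit exponent. Transport is subdiffusive at strong potential and, at low filling, throughout the localized regime. We also bound the melting of domain walls and the growth of entanglement. In a stationary ensemble with power-law spin domains, the same Hamiltonian passes from superdiffusion to polylogarithmic spreading with no diffusive interval. The purely spinless sector is not covered by these theorems.

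***Introduction.—*** Subdiffusion in disordered interacting chains is usually attributed to Griffiths regions, rare insulating stretches that all current must cross [1]. A quasiperiodic (QP) potential has no such stretches. Nevertheless, Bar Lev, Kennes, Klöckner, Reichman and Karrasch [2] found numerically that the mean-square displacement (MSD) of the interacting Aubry–André chain crosses from superdiffusion to subdiffusion with no diffusive interval. They also observed slow melting of domain walls and sublinear growth of entanglement. Whether such behavior can be asymptotic remains unsettled [3,4]. Rare regions of the *state* were proposed to explain related experiments, but they are expected to melt and leave no anomalous power law at late times [5,6].

Existing proofs of subdiffusion use rare regions of the Hamiltonian, supplied by strong random fields [7] or sparse interactions [8]. For the cosine potential, normal forms suppress spreading by more than any power of the coupling [9,10]. They stop at finite order and do not constrain the exponent as $t\to\infty$.

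Here we prove asymptotic anomalous transport with the cosine potential itself and a uniform interaction of any strength. To our knowledge this has not been done before. The price is that the fermions carry a spin. Our closest precursor is De Roeck, Huveneers and Olla [8], from whom we take the idea of using noninteracting regions as bottlenecks. Their regions are fixed in the Hamiltonian. Ours belong to the state and move with the particles, but cannot melt.

***Model.—*** We consider spin-½ fermions on $L$ sites, with double occupancy excluded:

$$H=\sum_{m=1}^{L-1}\Big[\sum_\sigma(\tilde c^\dagger_{m\sigma}\tilde c_{m+1,\sigma}+\text{h.c.})+U(n_{m\uparrow}n_{m+1,\downarrow}+n_{m\downarrow}n_{m+1,\uparrow})\Big]+\sum_{m=1}^L V_mn_m .$$

This is the t–J_z chain with $J_z=-2U$. The potential is $V_m=\lambda\cos(2\pi\delta m+\phi)$. The frequency is Diophantine, $\operatorname{dist}(k\delta,\mathbb Z)\ge c|k|^{-\tau}$ for $k\neq0$, which includes the golden mean.

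Particles cannot pass each other. Label them $j=1,\dots,N$ from the left, with positions $r_j$. The *pattern* of their spins $\sigma_j=\pm1$ is conserved. For a given pattern, $H$ acts on spinless fermions as [11]

$$H=d\Gamma(h)+U\sum_m W_m,\qquad W_m=n_mn_{m+1}\,b(N_m).\tag{1}$$

Here $h$ is the Aubry–André operator, $d\Gamma(A)=\sum A_{mm'}c_m^\dagger c_{m'}$, and $N_m=n_1+\dots+n_m$. The function $b(j)$ is 1 if $\sigma_j\ne\sigma_{j+1}$ and 0 otherwise. The alternating pattern, $b\equiv1$, gives exactly the model of Ref. [2].

The occupations are taken in the product state $\omega$ of filling $\rho\in(0,1)$. Independently, the pattern is drawn from one of two shift-invariant laws on $\mathbb Z$, with average $\mathbb E$:

- **(A)** The $b(j)$ are independent, and $b(j)=0$ with probability $p\in(0,1)$.
- **(B)** The domains of parallel spins have independent lengths, exceeding $r$ with probability of order $r^{-1-a}$, where $0<a<1$.

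Both give stationary states. Ensemble A with $\rho=2/3$ and $p=1/2$ is the normalized trace, that is, infinite temperature on the full Hilbert space.

Write $|||A|||^2=\mathbb E\,\omega(A^\dagger A)$ and $\dot A=i[H,A]$. With $X=\sum_jr_j$, the MSD is

$$x^2(t)=L^{-1}|||X(t)-X|||^2 .$$

By number conservation this equals $L^{-1}\sum_{m,m'}(m-m')^2C_{mm'}(t)$, where $C$ is the connected density correlator, as in Ref. [2]. The spin MSD $x_\sigma^2$ is defined in the same way from $\sum_j\sigma_jr_j$. For $\lambda>2$ we set

$$\gamma=\ln\frac\lambda2,\qquad \kappa=\ln\Big(1+\frac{e^{2\gamma}-1}{\rho}\Big),\qquad \zeta=\ln\frac1p .$$

Constants $C,c$ may depend on $\lambda,\delta,U,\rho$, the ensemble and an arbitrary $\varepsilon>0$. They never depend on $L$, $\phi$ or $t$. We write $\|\cdot\|$ and $\|\cdot\|_1$ for the operator and trace norms, and use $\|d\Gamma(A)\|\le\|A\|_1$.

The state $\omega$ is a trace on number-conserving operators, and its product form gives an orthogonality rule. Take disjoint intervals, called boxes. Suppose that $A_k$ acts on no site to the right of box $k$ and has zero partial average over that box. Then $\omega(A_k^\dagger A_{k'})=0$ for $k\ne k'$. We call such operators *box-orthogonal*.

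***Superdiffusive regime.—*** For $\lambda<2$, long polarized domains carry current ballistically.

**Theorem 1.** *Let $0<\lambda<2$, let $U$ be arbitrary, and take ensemble B. For $t\ge1$ and $L\ge18t$, the phase-averaged MSD satisfies*
$$\max_{0\le u\le t}\overline{x^2}(u)\ge c\,t^{2-a}.$$

*Proof.* We use a Mazur-type bound with an almost conserved operator [12]. In this proof $\mathbb E$ includes the average over $\phi$.

Let $v=\sum_mv_m$ with $v_m=i|m\rangle\langle m+1|+\text{h.c.}$, so that $\dot X=d\Gamma(v)$. The map $\mathcal L=[h,\cdot\,]$ is self-adjoint with norm at most $\Omega=4+2\lambda$. This holds both for the Hilbert–Schmidt product and for the phase-averaged trace per site.

For $\lambda<2$ and almost every $\phi$, the time averages of $v$ under $h$ converge strongly, along a sequence of times, to an operator with trivial kernel [13]. Hence, for the trace per site, the $\mathcal L$-spectral measure of $v$ has an atom $\mathcal D>0$ at zero.

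Let $M$ be the least odd integer $\ge t$. Define an even polynomial $f$ of degree $2M-2$ by
$$f(\Omega\sin\vartheta)=\frac{\sin^2(M\vartheta)}{M^2\sin^2\vartheta}.$$
On $[-\Omega,\Omega]$ it satisfies $0\le f\le f(0)=1$ and $|\xi f(\xi)|\le\Omega/M$.

Take the boxes $[m_k+2,m_k+6M]$, with $m_k=6M(k-1)$, that fit in the chain. Let $o_k=f(\mathcal L)\sum v_m$, where the sum runs over $M$ consecutive bonds at the center of box $k$. Both $o_k$ and $[h,o_k]$ are traceless and supported in the box, and
$$\|o_k\|_{\rm HS}^2\le2M,\qquad\|[h,o_k]\|_{\rm HS}^2\le2\Omega^2/M,\qquad\mathbb E\operatorname{tr}(o_kv)\ge M\mathcal D .$$

Now put
$$\chi(i)=\min\{1,(\operatorname{dist}(i,\operatorname{supp}b)-7M)_+/M\},\qquad B=\sum_k\chi(N_{m_k})\,d\Gamma(o_k).$$
Where $\chi(N_{m_k})\neq0$, every $W_m$ in box $k$ vanishes. Therefore
$$[H,B]=\sum_k\big\{\chi(N_{m_k})\,d\Gamma([h,o_k])+[H,\chi(N_{m_k})]\,d\Gamma(o_k)\big\}.$$
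The commutator $[H,\chi(N_{m_k})]$ acts to the left of the box and has norm at most $1/M$.

Let $\pi(r)\asymp r^{-a}$ be the probability that $b$ vanishes on $[-r,r]$. Both $\chi$ and its commutator vanish outside an event of probability $\pi(6M)$, while $\chi=1$ with probability at least $\pi(8M)$. For traceless $o$, Wick's theorem gives $\omega(d\Gamma(o)d\Gamma(o'))=\rho(1-\rho)\operatorname{tr}(oo')$. The terms of $B$, and those of $\dot B$, are box-orthogonal. Thus
$$|||B|||^2+M^2|||\dot B|||^2\le CL\,\pi(6M),\qquad\mathbb E\,\omega(B\dot X)\ge cL\,\pi(8M).$$

Stationarity gives the identity
$$t\,\omega(B\dot X)=\omega\big(B[X(t)-X]\big)+\int_0^t\omega\big(\dot B[X(u)-X]\big)\,du .$$
By Cauchy–Schwarz, $\max_{u\le t}\overline{x^2}(u)\ge ct^2\pi(8M)^2/\pi(6M)\ge ct^{2-a}$. ∎

***Pinned particles.—*** From now on $\lambda>2$, and $\phi$ and $U$ are arbitrary. For a large integer $\ell$, call a label $j$ *pinned* if $b(i)=0$ for all $|i-j|\le\ell$. Such a particle sits deep inside a noninteracting domain, wherever that domain happens to be.

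Fix $\gamma'<\gamma$ and $\kappa'<\kappa$. Choose $\gamma_1\in(\gamma/2,\gamma)$ and $\varepsilon_0>0$ such that
$$(1-3\varepsilon_0)\gamma_1>\gamma',\qquad(1-2\varepsilon_0)\kappa_1>\kappa',\qquad\text{where } e^{\kappa_1}=1+(e^{2\gamma_1}-1)/\rho .$$
Set $s=\lceil\varepsilon_0\ell\rceil$ and $R=\lceil\kappa/\gamma\rceil\ell\ge2\ell$. Let $\Pi_y$ project on the sites $m\le y$. The following two lemmas hold for all large $\ell$, with constants independent of $\ell$. They are proved in the Supplemental Material.

**Lemma 1.** *Every interval of $CR$ sites contains a site $y$, called a cut, with an orthogonal projection $P=\Pi_y+K$. Here $K$ is traceless and supported in $[y-2R,y+2R]$, and*
$$\|K|m\rangle\|\le R^Ce^{-\gamma_1|m-y|},\qquad\|K\|_1\le C\ln R,\qquad\|[h,P]\|_1\le R^Ce^{-\gamma_1R}.$$

The box of a cut is $\mathcal B=[y-2R-1,y+2R+1]$, and $y_-$ is the site just before it. The operator $Q=N_y+d\Gamma(K)$ counts the particles in the range of $P$, so it has integer spectrum. Define
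$$F_j=\mathbf 1(Q\ge j),\qquad D_j=F_j-\mathbf 1(N_y\ge j).$$

**Lemma 2.**

*(i) At fixed $N_{y_-}$, the operators $D_j$ and $\dot F_j$ act only on $\mathcal B$, conserve its particle number and have zero average. They vanish unless particle $j$ is in $\mathcal B$.*

*(ii) For every $i$, the products $\mathbf 1(Q\ge i)\mathbf 1(N_y\le i-s)$ and $\mathbf 1(Q\le i)\mathbf 1(N_y\ge i+s)$ have norm at most $\eta$, where $\eta$ decays faster than any exponential of $\ell$.*

*(iii) If $j$ is pinned, then $\|\dot F_j\|\le e^{-\gamma'\ell}$. Also $\omega(\dot F_j^2)\le e^{-\kappa'\ell}$, conditionally on any value of $N_{y_-}$.*

We choose cuts $y_1<y_2<\dots$ with disjoint boxes inside the chain. Their spacings are at most $CR$, and the outermost lie within $CR$ of the ends. A subscript $k$ refers to the cut $y_k$. If the chain is too short to hold three cuts, then $L\le CR$ and the bounds below are trivial.

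In ensemble A, disjoint windows of $2\ell+1$ values of $b$ are independent. The distance from any label to the next pinned one, in either direction, is therefore at most $2\ell+1$ times a geometric variable of mean $p^{-2\ell-1}$.

***Domain wall dynamics.—*** The first consequence holds for every initial occupation of the sites, including a domain wall.

**Theorem 2.** *Let $\psi$ be any occupation configuration, with spins from ensemble A. For every $m$ and $t\ge1$,*
$$\mathbb E\,\|(N_m(t)-N_m)\psi\|^2\le Ct^{2\beta+\varepsilon},\qquad\beta=\frac{2\zeta}{\gamma+2\zeta}.$$

Melting is thus slower than ballistic for every $\lambda>2$, and slower than diffusive for $\lambda>2/p^2$.

*Proof.* For a pinned label $1\le j\le N$, let $Y_j=\sum_k(y_k-y_{k-1})(1-F_{k,j})$, with $y_0=0$. If $F_{k,j}$ is replaced by $\mathbf 1(N_{y_k}\ge j)$, this sum becomes the last cut before particle $j$.

By Lemma 2(i), the operators $D_{k,j}$ and $\dot F_{k,j}$ live on mutually orthogonal subspaces for different $k$. Hence $\|Y_j-r_j\|\le CR$ and $\|\dot Y_j\|\le CRe^{-\gamma'\ell}$. It follows that
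$$\|r_j(t)-r_j\|\le CR(1+te^{-\gamma'\ell}).\tag{2}$$

Let $j_-\le i<j_+$ be the pinned labels nearest to the initial value $i$ of $N_m$. Initially $r_{j_-}\le m<r_{j_+}$. In any configuration, exclusion gives
$$j_--(r_{j_-}-m)_+\le N_m<j_++(m+1-r_{j_+})_+ .$$
If $j_-\le0$ or $j_+>N$, the corresponding inequality holds without the bracket. So $\|(N_m(t)-N_m)\psi\|$ is at most $j_+-j_-$ plus twice the right side of (2). Finally, $\mathbb E(j_+-j_-)^2\le C\ell^2e^{4\zeta\ell}$. Take $\ell=\ln t/(\gamma'+2\zeta)+O(1)$ with $\gamma'$ close to $\gamma$. ∎

***Subdiffusive regime.—*** We now come to the main result.

**Theorem 3.** *Let $\lambda>2$, with $U$, $\phi$ and $L$ arbitrary, and let $t\ge2$. In ensemble A,*
$$x^2(t)\le Ct^{\alpha+\varepsilon},\qquad x_\sigma^2(t)\le Ct^{\alpha/2+\varepsilon},\qquad\alpha=\frac{8\zeta}{\kappa+2\zeta}.$$
*In ensemble B, $x^2(t)\le C(\ln t)^C$.*

For the normalized trace,
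$$\alpha=\frac{8\ln2}{\ln[(3\lambda^2-4)/2]}.$$
Spin transport is then subdiffusive for $\lambda>\sqrt{12}\approx3.5$, and charge transport for $\lambda>\sqrt{172}\approx13.1$. For any $\lambda>2$ and $p\in(0,1)$, charge transport is subdiffusive at fillings $\rho<(\lambda^2/4-1)/(p^{-6}-1)$.

*Proof.* The idea is to split $X$ into a slow part carried by pinned particles and a part with small fluctuations.

*Decomposition.* Let $e_j=1$ for charge and $e_j=\sigma_j$ for spin. Define $Z$ by $Z(0)=0$ and $Z(i)-Z(i-1)=e_i$. Then
$$\sum_je_jr_j=LZ(N)-\sum_{m=0}^{L-1}Z(N_m),$$
and the first term is conserved. Let $i_*$ be the largest pinned label not exceeding $i$, and put
$$\Phi(i)=Z(i_*),\qquad g=Z-\Phi,\qquad\Delta_j=\Phi(j)-\Phi(j-1).$$
The sequences $g$ and $\Delta$ are stationary, and $\Delta_j=0$ unless $j$ is pinned.

For each $m$, let $w_k(m)$ be the coefficients of quadratic Lagrange interpolation at $m$ from the three nearest cuts. They are bounded, because all spacings are of order $R$. Hence $w_k=\sum_mw_k(m)=O(R)$. We write $\sum_mZ(N_m)=A_1+A_2+A_3+Y$, where

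$$A_1=\sum_mg(N_m),\qquad A_2=\sum_m\Phi(N_m)-\sum_kw_k\Phi(N_{y_k}),$$
$$A_3=-\sum_kw_k\sum_j\Delta_jD_{k,j},\qquad Y=\sum_kw_k\Phi(Q_k).$$

By stationarity, the square root of $L$ times the MSD is at most
$$2\sum_{i=1}^3|||A_i-\omega(A_i)|||+t\,|||\dot Y|||.\tag{3}$$

*The terms $A_3$ and $\dot Y$.* We have $\dot Y=\sum_kw_k\sum_j\Delta_j\dot F_{k,j}$. By Lemma 2(i), the summands of $A_3$ and of $\dot Y$ are box-orthogonal in $k$. At fixed $N_{y_-}$, only $4R+3$ consecutive labels $j$ contribute. The triangle inequality, the stationarity of $\Delta$ and Lemma 2(iii) give
$$|||A_3|||^2\le CLR^3\,\mathbb E\Delta^2,\qquad|||\dot Y|||^2\le CLR^3e^{-\kappa'\ell}\,\mathbb E\Delta^2 .$$

*The term $A_1$.* Under $\omega$, $N_m$ is a random walk with transition operator $\mathcal T=1+\rho\nabla$, where $\nabla\Psi(i)=\Psi(i+1)-\Psi(i)$. Revealing the occupations one at a time gives, for any weights $\mu$ and any function $\Psi$,
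$$\sum_m\mu(m)\big[\Psi(N_m)-\omega(\Psi(N_m))\big]=\sum_l(n_l-\rho)(\mathcal K_l\nabla\Psi)(N_{l-1}),\tag{4}$$
where $\mathcal K_l=\sum_{m\ge l}\mu(m)\mathcal T^{m-l}$. The terms on the right are orthogonal.

For $A_1$ we have $\mu\equiv1$, so $\mathcal K_l\nabla=(\mathcal T^{L-l}-1)/\rho$. Hence $|||A_1-\omega(A_1)|||^2\le CL\,\mathbb Eg^2$.

*The term $A_2$.* Here $\Psi=\Phi$ and $\mu=\sum_{m'}\mu_{m'}$, where $\mu_{m'}$ is the unit mass at $m'$ minus the masses $w_k(m')$ at the cuts. Each $\mu_{m'}$ has range $O(R)$ and annihilates quadratic polynomials.

If the support of $\mu_{m'}$ begins at $l+u$ with $u\ge0$, its contribution to $\mathcal K_l$ is therefore $\mathcal T^u(\mathcal T-1)^3$ times a polynomial in $\mathcal T$. The absolute values of the coefficients of this polynomial sum to $O(R^3)$.

The binomial law is unimodal, so the convolution kernel of $\mathcal T^u(\mathcal T-1)$ has absolute sum at most $C(1+u)^{-1/2}$. Splitting $u$ into three parts gives $C(1+u)^{-3/2}$ for $\mathcal T^u(\mathcal T-1)^3$, which is summable in $u$. Only $O(R)$ of the $\mu_{m'}$ straddle $l$, and each contributes $O(1)$.

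The kernel of $\mathcal K_l$ thus has absolute sum at most $R^C$. By (4), $|||A_2-\omega(A_2)|||^2\le LR^C\,\mathbb E\Delta^2$. Inserting all four bounds in (3), we obtain
$$\text{MSD}\le C\ell^C\big[\mathbb Eg^2+\mathbb E\Delta^2\,(1+t^2e^{-\kappa'\ell})\big].\tag{5}$$

*Ensemble A, charge.* Here $g(i)=i-i_*$, so $\mathbb Eg^2\le C\ell^2e^{4\zeta\ell}$. A label is pinned with probability $p^{2\ell+1}$. Conditioning on this event does not affect $b$ outside its window, so the geometric bound also applies to the preceding gap. Hence $\mathbb E\Delta^2\le C\ell^2e^{2\zeta\ell}$.

*Ensemble A, spin.* Read from right to left, the spins form a Markov chain with $\mathbb E(\sigma_{i-1}|\sigma_i)=(2p-1)\sigma_i$. Their partial sums differ by a bounded amount from a martingale with bounded increments. Whether a label is pinned is known $\ell$ steps after it is passed.

Optional stopping therefore bounds the mean square of the spin sum over a gap by $C(\ell^2+\text{mean gap})$. This also holds conditionally on the starting label being pinned. Hence $\mathbb Eg^2\le C\ell^2e^{2\zeta\ell}$ and $\mathbb E\Delta^2\le C\ell^2$.

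In both cases, take $\ell=2\ln t/(\kappa'+2\zeta)+O(1)$ in (5), with $\kappa'$ close to $\kappa$.

*Ensemble B.* Every domain with at least $2\ell+2$ spins contains a pinned label. Moving left, the number of domains passed before reaching such a domain is geometric, with mean at most $C\ell^{1+a}$. Each contributes at most $2\ell+2$ to $g$. Also $\Delta_j\le1+g(j-1)$. Both moments in (5) are thus polynomial in $\ell$, and we take $\ell=2\ln t/\kappa'+O(1)$. ∎

The same bottlenecks limit entanglement after a quench from the density wave used in Ref. [2].

**Theorem 4.** *Let $\lambda>2/p^2$. Start with every second site occupied and spins from ensemble A. For $t\ge1$, the von Neumann entropy across any bond satisfies*
$$\mathbb E\,S(t)\le Ct^{2\zeta/\gamma+\varepsilon},\qquad 2\zeta/\gamma<1 .$$

*Proof.* For a fixed pattern, the Schmidt spectrum is that of the spinless state $\psi(t)$. Take a cut $y$ at which the initial value $j$ of $N_y$ is pinned, and let $E=\mathbf 1(|Q-j|<s)$. Lemma 2(ii) gives $\|(1-E)\psi\|\le2\eta$.

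Fock space factorizes into the modes in the range of $P$ and the remaining modes. We build a Hamiltonian $H'$ that respects this factorization, by making three changes to $H$:

1. Drop the blocks of $h$ that are off-diagonal with respect to $P$. Lemma 1 bounds the error.
2. Drop $W_m$ when $d=|m-y|\le\ell-2s$. On the range of such a $W_m$ we have $|N_y-j|>2s$, so $\|W_mE\|\le2\eta$.
3. For larger $d$, truncate $K$ to the sites at distance less than $d-1$ from $y$. Round the result to a projection $P_d$, as in the proof of Lemma 1. Then $\|P-P_d\|_1\le R^Ce^{-\gamma_1d}$, and $P_d=P$ for $d>2R+1$. There is a one-particle unitary $u$ with $uPu^\dagger=P_d$ and $\|u-1\|_1\le C\|P-P_d\|_1$ [14]. Replace $W_m$ by $\Gamma(u)^\dagger W_m\Gamma(u)$, where $\Gamma(u)$ is the induced unitary on Fock space. The error is at most $C\|u-1\|_1$.

Then $H'$ conserves $Q$. At fixed $Q$ and $N$ it is a sum of two operators, one on each factor. Moreover $\|(H-H')E\|\le e^{-\gamma'\ell}$. So $\psi(t)$ is within $Cte^{-\gamma'\ell}$ of $e^{-iH't}E\psi$.

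The factorization by $P$ differs from the spatial one at $y$ by a unitary on $\mathcal B$, and fewer than $2s$ values of $Q$ occur. Across the given bond, $e^{-iH't}E\psi$ therefore has Schmidt rank at most $2^{C\ell+\mathsf d_\ell}$, where $\mathsf d_\ell$ is the distance from $y$ to the bond.

Choose the nearest suitable cut on the left. If there is none, let $\mathsf d_\ell$ be the distance to the end of the chain, and the rank bound holds for $\psi(t)$ itself. The initial labels at different cuts differ by more than $2\ell$, so they are pinned independently. Thus $\mathbb E\,\mathsf d_\ell\le C\ell e^{2\zeta\ell}$.

For every large $\ell$, the Schmidt weight beyond rank $2^{C\ell+\mathsf d_\ell}$ is now at most $Ct^2e^{-2\gamma'\ell}$. For ordered Schmidt weights $q_i$, Gibbs' inequality with the distribution $6/(\pi^2i^2)$ gives $S\le1+2\sum_iq_i\ln i$. Group the indices $i$ by the first $\ell$ whose rank bound they satisfy. This yields
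$$\mathbb E\,S\le C+C\sum_\ell\ell e^{2\zeta\ell}\min(1,t^2e^{-2\gamma'\ell})\le Ct^{2\zeta/\gamma+\varepsilon}.\quad∎$$

***Discussion.—*** The three diagnostics of Ref. [2] all admit anomalous power-law bounds at arbitrarily long times, with exponents that do not depend on $U$. In ensemble B, Theorems 1 and 3 also exclude diffusion at every $\lambda>0$ except possibly $\lambda=2$.

The mechanism is a Griffiths effect, although the potential is deterministic and the state is translation invariant. These two properties therefore do not rule out rare regions. The melting argument of Refs. [5,6] fails here because the spin pattern is conserved. The effect also differs from the single-file spin subdiffusion of clean constrained chains [15], since it slows the charge.

Several limits remain:

- The spinless chain of Ref. [2] is the endpoint $p=0$. Any $p>0$ gives subdiffusion at large enough $\lambda$, but the threshold diverges as $p\to0$. The asymptotic behavior of that chain remains open.
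- The upper bounds do not exclude complete localization, and we do not claim that their exponents are optimal.
- The proofs need exact conservation of the pattern and no interaction between parallel spins.
- Superdiffusion is proved only for ensemble B.

## Supplemental Material

***Proof of Lemma 1.—*** Put $\theta=\phi/2\pi$ and $\varepsilon_1=(\gamma-\gamma_1)/2$, and write $|\cdot|_{\mathbb T}$ for the distance to $\mathbb Z$. We use two known facts, for $\lambda>2$ and Diophantine $\delta$.

- For almost every $\theta$, $h$ has an orthonormal eigenbasis [16].
- There is a $d_0$, independent of $\theta$, with the following property [17, Corollary 2.2]. Let an eigenfunction $\psi$ have its largest modulus at a site $m_0$, its center, and let $d=|m-m_0|\ge d_0$. If $|\sin\pi(2\theta+(2m_0+k)\delta)|>e^{-\varepsilon_1d}$ for all $|k|\le2d$, then $|\psi(m)|\le e^{-\gamma_1d}|\psi(m_0)|$.

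Let $R'=\lceil8\gamma R/\varepsilon_1\rceil$. By the Diophantine condition, among $8R'$ consecutive integers $k$ at most one has $|2\theta+k\delta|_{\mathbb T}<R^{-C}$. Of any two sites $R'+1$ apart, one can therefore be taken as the origin so that $|2\theta+k\delta|_{\mathbb T}\ge R^{-C}$ for all $|k|\le R'$.

The phases $\theta'$ with $|2\theta'+k\delta|_{\mathbb T}<e^{-\varepsilon_1|k|/4}$ for some $|k|>R'$ have measure $O(e^{-2\gamma R})$. Choose $\theta'$ outside this set, within $e^{-\gamma R}$ of $\theta$, such that the corresponding operator $h'$ has an eigenbasis. Let $P'$ project on its eigenfunctions with center $m_0\le0$, and put $K'=P'-\Pi_0$.

If $m$ and $m_0$ lie on opposite sides of the bond $(0,1)$, then $|2m_0+k|\le4d$ for $|k|\le2d$. The second fact thus applies once $d\ge C\ln R$. For all $d$ it gives
$$|\psi(m)|\le R^Ce^{-\gamma_1d}|\psi(m_0)|.$$

Now $\|K'|m\rangle\|^2$ is the sum of $|\psi(m)|^2$ over the eigenfunctions centered on the opposite side from $m$. Since $\sum_\psi|\psi(m_0)|^2=1$ at each site $m_0$,
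$$\|K'|m\rangle\|\le\min(1,R^Ce^{-\gamma_1|m|}),\qquad\|K'\|_1\le\sum_m\|K'|m\rangle\|\le C\ln R .$$

Delete the rows and columns of $K'$ outside $[-R,R]$. This changes $P'$ by at most $R^Ce^{-\gamma_1R}$ in trace norm. Then round the eigenvalues to 0 or 1, which moves each of the $2R+1$ eigenvalues in the window by at most that amount. The resulting projection $P$ satisfies $\|P-P'\|_1\le R^Ce^{-\gamma_1R}$.

Because $h-h'$ is diagonal,
$$[h,P]=[h',P-P']+[h-h',P-\Pi_0],$$
which gives the commutator bound. Finally, $y=\operatorname{tr}(P-\Pi_0)$ is an integer of size $O(\ln R)$. The operator $K=P-\Pi_y$ is traceless and obeys the stated bounds with a larger $C$. ∎

***Proof of Lemma 2.—*** (i) All terms of (1) other than those inside $\mathcal B$ commute with $Q$. In particular, a $W_m$ to the right of $\mathcal B$ depends on the support of $K$ only through its particle number. The terms inside $\mathcal B$ conserve $N_{y_-}$ and the number of particles in $\mathcal B$.

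If particle $j$ is not in $\mathcal B$, then $Q$ and $N_y$ are both $\ge j$, or both $<j$, throughout the sector fixed by these two numbers. Hence $D_j=\dot F_j=0$ there.

The average of $\dot F_j$ vanishes because it is a commutator and $\omega$ is a trace. The restrictions of $P$ and $\Pi_y$ to $\mathcal B$ have equal rank. So $Q$ and $N_y$ are related by a number-conserving unitary on $\mathcal B$, and $D_j$ also has zero average.

(ii) The operator $G(u)=e^{uQ}e^{-uN_y}$ obeys
$$G'(u)=G(u)\,d\Gamma(e^{u\Pi_y}Ke^{-u\Pi_y}).$$
Gronwall's inequality gives $\|G(u)\|\le\exp(e^{|u|}\|K\|_1)$. Inserting $G(\pm u)$ between the projections bounds both products by $\exp(-us+e^u\|K\|_1)$ for $u>0$. Take $u=\tfrac12\ln\ell$.

(iii) For Hermitian $A$,
$$F_jA(1-F_j)=\int_0^\infty e^{-uQ}F_j[Q,A](1-F_j)e^{uQ}\,du .$$
The two parts of the spectrum of $Q$ are separated by 1, so $\|[A,F_j]\|\le\|[A,Q]\|$. In particular, the free part of $\dot F_j$ has norm at most $\|[h,P]\|_1\le R^Ce^{-\gamma_1R}$. This is small enough for both claims, by the choice of $R$.

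Next take a bond in $\mathcal B$, and write $W=W_m$ and $d=|m-y|$. The truncation of $K$ to sites at distance less than $d-1$ from $y$ lies on one side of the bond. Its second quantization commutes with $W$. Lemma 1 bounds the rest of $K$, so
$$\|[W,F_j]\|\le R^Ce^{-\gamma_1d}.$$

Since $W$ is a projection that commutes with $N_y$, we have $[W,F_j]=\Theta^\dagger-\Theta$ with $\Theta=(1-W)D_jW$. Also $\|\Theta\|=\|[W,F_j]\|$. Let $E_m=W\,\mathbf 1(|N_y-j|<s)$. Part (ii) gives $\|\Theta-\Theta E_m\|\le2\eta$.

Because $j$ is pinned, $|N_m-j|>\ell$ on the range of $W$. On the range of $E_m$, the $d$ sites between $m$ and $y$ therefore hold more than $\ell-s$ particles. In particular $E_m=0$ for $d\le\ell-s$, and for every $d$,
$$\|\Theta\|\le R^Ce^{-\gamma_1(\ell-s)}+2\eta .$$

Those $d$ sites are independent of $N_{y_-}$. Chernoff's inequality gives
$$\omega(E_m)\le e^{-\kappa_1(\ell-s)}(1-\rho+\rho e^{\kappa_1})^d=e^{-\kappa_1(\ell-s)}e^{2\gamma_1d}.$$
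Hence
$$\omega(\Theta^\dagger\Theta)\le2\|\Theta\|^2\omega(E_m)+8\eta^2\le R^Ce^{-\kappa_1(\ell-s)}.$$
Summing over the $O(R)$ bonds, with the choice of $\gamma_1$ and $\varepsilon_0$, proves both bounds for large $\ell$. ∎
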